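\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\F{\mathcal F}

\title{A short proof that the holonomy at infinity of Painlev\'e VI is virtually commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent MSC: 34M55, 37J30, 70H07

\begin{abstract}
Ben Hamed, Gavrilov and Klughertz showed that the Painlev\'e VI foliation has virtually commutative holonomy at infinity. We derive their theorem from one quadratic substitution and Cauchy's existence theorem.
\end{abstract}

\section{Introduction}

Painlev\'e's sixth equation can be written as the Hamiltonian system
\begin{equation}\label{SH}
\frac{d\lambda}{dt}=\frac{\partial H}{\partial\mu},\qquad
\frac{d\mu}{dt}=-\frac{\partial H}{\partial\lambda},\qquad
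H=\frac{E\mu^2+F\mu+\kappa(\lambda-t)}{T},
\end{equation}
where
\begin{gather*}
T=t(t-1),\qquad E=\lambda(\lambda-1)(\lambda-t),\\
F=\kappa_0(\lambda-1)(\lambda-t)+\kappa_1\lambda(\lambda-t)+(\kappa_t+1)\lambda(\lambda-1),
\end{gather*}
and $\kappa_0,\kappa_1,\kappa_t,\kappa$ are arbitrary complex constants. Put $B=\C\setminus\{0,1\}$, and let $\F$ be the singular foliation by curves that (\ref{SH}) defines on $M=\P^1\times\P^1\times B$. In the chart $(\lambda,u,t)$, $u=1/\mu$, it is generated by
$$
(2E+Fu)\,\partial_\lambda+u(E_\lambda+F_\lambda u+\kappa u^2)\,\partial_u+Tu\,\partial_t ,
$$
which equals $2E\,\partial_\lambda$ on $u=0$. So for each $c\in B$ the four-punctured sphere
$$
\Gamma_c=\{\mu=\infty,\ t=c,\ \lambda\neq0,1,c,\infty\}
$$
is a leaf. Following nearby leaves along the loops of $\Gamma_c$ gives a representation $\pi_1(\Gamma_c)\to\mathrm{Diff}(\C^2,0)$, well defined up to conjugation. Its image $G$ is called the \emph{holonomy group at infinity}. We give a new proof of the following result.

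\begin{theorem}[Ben Hamed, Gavrilov, Klughertz \cite{BGK}]\label{main}
For all values of the parameters and all $c\in B$, the group $G$ has a normal commutative subgroup of index at most two. In particular, $G$ is virtually commutative.
\end{theorem}

The theorem arose from the problem of Liouville integrability. Its authors deduce that all the variational equations along $\Gamma_c$ have virtually commutative differential Galois groups, so that the criterion of \cite{MRS} finds no obstruction to integrability along this leaf.

We keep the plan of \cite{BGK}: the four local holonomies are involutions (Lemma \ref{involution}), and a group with such generators is virtually commutative (Lemma \ref{group}). All the difficulty lies in the first statement. Its proof in \cite{BGK}, the only earlier one we know, reduces to the puncture $\lambda=0$ by a symmetry of the equation. It then uses Okamoto's resolution \cite{Oka} to fill a cone-like domain with holomorphic leaves, and shows by path lifting and estimates that every leaf close to $\Gamma_c$ enters this domain. The estimates require $\kappa_0\ne0$, and the remaining case is reached by analytic continuation in the parameters.

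None of these steps is needed here. We write down a substitution that covers a neighborhood of a puncture in $\Gamma_c$ twice and makes the foliation \emph{nonsingular}. A loop going twice around the puncture then bounds a disc in a leaf, so its holonomy is trivial. The same formula serves for all four punctures and all parameters.

The substitution has several antecedents. The function $z=v^{-2}$, with $v$ as in (\ref{sub}) below, is a coordinate on the last exceptional lines of Okamoto's resolution; see the symplectic charts of Shioda and Takano \cite{ST}. That the leaves near $\lambda=0$ are analytic in $\sqrt{\lambda+\kappa_0u}$ is a conclusion of \cite{BGK}; in our variables this root is $s+\kappa_0v$. Regularization by a square root goes back to Painlev\'e's work on his first equation. Iwasaki and Okada \cite{IO} interpret it by a branched double cover, and Chiba \cite{Ch1,Ch2} by weighted blow-ups, which he also applies to the sixth equation. Espejo-Ramos, Loray and Ortiz-Bobadilla \cite{ELO} use a double cover to study neighborhoods of the Okamoto divisor. Our contribution is to work at $z=\infty$, in a chart where $\Gamma_c$ itself continues through the puncture as an ordinary leaf. No result of these papers is used below.

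Section \ref{punctures} puts the Hamiltonian in a common form at the four punctures. Section \ref{holonomy} contains the two lemmas and the proof of Theorem \ref{main}.

\section{The Hamiltonian near the punctures}\label{punctures}

By Hamilton's equations, the tangent line to $\F$ at a point of $\C^2\times B$ is the kernel of the two-form
$$
\Omega=d(\mu\,d\lambda-H\,dt).
$$
For $\theta\in\{0,1,t,\infty\}$ we replace $(\lambda,\mu)$ by
\begin{equation}\label{xw}
(x,w)=\bigl(\lambda-\theta,\ (\lambda-\theta)\mu\bigr)\ \text{ if }\theta\ne\infty,
\qquad
(x,w)=(1/\lambda,\ -\lambda\mu)\ \text{ if }\theta=\infty .
\end{equation}
Where $x\ne0,\infty$, the functions $(x,1/w,t)$ are coordinates on $M$ along $\Gamma_c$. In them $\Gamma_c$ is given by $1/w=0$, $t=c$, and the puncture under consideration is $x=0$.

\begin{proposition}\label{form}
In each of the four cases,
\begin{equation}\label{K}
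\Omega=dw\wedge\frac{dx}{x}-dK\wedge dt,\qquad
K=a(t)\,\frac{N(w)}{x}+R(x,w,t).
\end{equation}
Here $N(w)=w^2+pw+q$ has constant coefficients, $a$ is holomorphic and nowhere zero on $B$, and $R$ is a polynomial in $x,w$, of degree at most two in $w$, with coefficients holomorphic on $B$.
\end{proposition}

\noindent\textbf{Proof.}
We have $\mu\,d\lambda-H\,dt=w\,dx/x-K\,dt$, where $K=H-\theta'\mu$ with $\theta'=d\theta/dt$ for finite $\theta$, and $K=H$ for $\theta=\infty$. Therefore
$$
TxK=
\begin{cases}
(E/x)\,w^2+(F-T\theta')\,w+\kappa x(\lambda-t), & \theta=0,1,t,\\[2pt]
x^3E\,w^2-x^2F\,w+\kappa(1-tx), & \theta=\infty .
\end{cases}
$$
In both cases this is a polynomial in $x,w,t$, quadratic in $w$. Its value at $x=0$ is
$$
\begin{array}{ll}
t\,(w^2+\kappa_0w) & \text{for }\theta=0,\\[2pt]
(1-t)(w^2+\kappa_1w) & \text{for }\theta=1,\\[2pt]
t(t-1)(w^2+\kappa_tw) & \text{for }\theta=t,\\[2pt]
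w^2-(\kappa_0+\kappa_1+\kappa_t+1)w+\kappa\quad & \text{for }\theta=\infty .
\end{array}
$$
Each of these has the form $Ta(t)N(w)$, and we put $R=(xK-aN)/x$. $\Box$

\section{The holonomy at infinity}\label{holonomy}

The group $\pi_1(\Gamma_c)$ is generated by three simple loops around $0$, $1$ and $c$, chosen so that their product is a simple loop around $\infty$. Their holonomies $h_0,h_1,h_c$ generate $G$. Each of $h_0$, $h_1$, $h_c$ and $h_\infty=h_0h_1h_c$ is conjugate to the holonomy of a small circle around the corresponding puncture.

The first lemma is a classical fact about the plane group generated by three half-turns. It is proved in \cite{BGK} by means of the fundamental group of an elliptic curve; a direct check is shorter.

\begin{lemma}\label{group}
Let a group be generated by elements $f,g,h$ with $f^2=g^2=h^2=(fgh)^2=1$. Then the subgroup $G^0$ generated by $fg$ and $hg$ is commutative and normal, of index at most two.
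\end{lemma}

\noindent\textbf{Proof.}
Since $fgh=(fgh)^{-1}=hgf$, we have $(fg)(hg)=(hg)(fg)$. Conjugation by $g$ inverts $fg$ and $hg$, and the group is generated by $G^0$ and $g$. Hence $G^0$ is normal and the group equals $G^0\cup G^0g$. $\Box$

\begin{lemma}\label{involution}
The germs $h_0,h_1,h_c,h_\infty$ all have square equal to the identity.
\end{lemma}

\noindent\textbf{Proof.}
Fix a puncture, take the coordinates (\ref{xw}), and define a map $\Phi:(s,v,t)\mapsto(x,w,t)$ by
\begin{equation}\label{sub}
w=\frac sv,\qquad x=v^2N(w)=s^2+psv+qv^2 .
\end{equation}
As $N$ does not depend on $t$,
$$
dw\wedge\frac{dx}{x}=2\,dw\wedge\frac{dv}{v}=\frac{2\,ds\wedge dv}{v^2}.
$$
Also $K=L/v^2$, where $L=a(t)+v^2R(x,s/v,t)$. Since $R$ has degree at most two in $w$, the function $L$ is a polynomial in $s,v$ with coefficients holomorphic on $B$, and $L(0,0,c)=a(c)\ne0$. Formula (\ref{K}) becomes
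$$
v^3\,\Phi^*\Omega=2v\,ds\wedge dv-vL_s\,ds\wedge dt+(2L-vL_v)\,dv\wedge dt .
$$
The kernel of this form is spanned by $(2L-vL_v)\,\partial_s+vL_s\,\partial_v+2v\,\partial_t$. So near $(0,0,c)$ the pull-back of $\F$ is given by the system
\begin{equation}\label{ode}
\frac{dv}{ds}=\frac{vL_s}{2L-vL_v},\qquad
\frac{dt}{ds}=\frac{2v}{2L-vL_v}.
\end{equation}
Its right-hand sides are holomorphic at $(0,0,c)$, and $(v,t)\equiv(0,c)$ is a solution. Fix a small $\varepsilon>0$. By Cauchy's theorem, with dependence on initial conditions, every solution whose value at $s=\varepsilon$ is close enough to $(0,c)$ is holomorphic and single-valued on the disc $|s|<2\varepsilon$. Thus (\ref{ode}) has trivial holonomy along the circle
$$
C=\{|s|=\varepsilon,\ v=0,\ t=c\}.
$$

In the coordinates $(x,1/w,t)$ of $M$ we have
$$
\Phi(s,v,t)=(s^2+psv+qv^2,\ v/s,\ t).
$$
This map is holomorphic near $C$ and has Jacobian $2$ on $C$. It is therefore a local biholomorphism along $C$, taking the solutions of (\ref{ode}) to leaves of $\F$. Hence $C$ and the loop $\Phi(C)\subset\Gamma_c$ have conjugate holonomies. But $x=s^2$ on $C$, so $\Phi(C)$ is the circle $|x|=\varepsilon^2$ described twice. The holonomy around the puncture therefore has trivial square. $\Box$

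\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{involution}, the generators of $G$ satisfy
$$
h_0^2=h_1^2=h_c^2=(h_0h_1h_c)^2=\mathrm{id}.
$$
By Lemma \ref{group}, the germs $h_0h_1$ and $h_ch_1$ generate a normal commutative subgroup of index at most two. $\Box$

\begin{thebibliography}{9}

\bibitem{BGK} B. Ben Hamed, L. Gavrilov, M. Klughertz, The holonomy group at infinity of the Painlev\'e VI equation, \textit{J. Math. Phys.} \textbf{53} (2012) 022701; arXiv:1005.0142.

\bibitem{Ch1} H. Chiba, The first, second and fourth Painlev\'e equations on weighted projective spaces, arXiv:1311.1877.

\bibitem{Ch2} H. Chiba, The third, fifth and sixth Painlev\'e equations on weighted projective spaces, \textit{SIGMA} \textbf{12} (2016) 019; arXiv:1506.00444.

\bibitem{ELO} G. Espejo-Ramos, F. Loray, L. Ortiz-Bobadilla, Neighborhoods of singular elliptic curves and the Riemann--Hilbert correspondence at infinity, arXiv:2609.31799.

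\bibitem{IO} K. Iwasaki, S. Okada, On an orbifold Hamiltonian structure for the first Painlev\'e equation, arXiv:1504.03825.

\bibitem{MRS} J.J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, \textit{Ann. Sci. \'Ec. Norm. Sup.} (4) \textbf{40} (2007) 845--884.

\bibitem{Oka} K. Okamoto, Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e, \textit{Japan. J. Math.} \textbf{5} (1979) 1--79.

\bibitem{ST} T. Shioda, K. Takano, On some Hamiltonian structures of Painlev\'e systems, I, \textit{Funkcial. Ekvac.} \textbf{40} (1997) 271--291.

\end{thebibliography}
\end{document}
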